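\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\mr}{{\mathbb R}}
\newcommand{\mn}{{\mathbb N}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\bdd}{\mathcal{B}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\num}{\operatorname{Num}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\av}{\operatorname{av}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

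\begin{document}

\title[A subharmonic eigenvalue estimate]{A subharmonic eigenvalue estimate and its application to perturbations of selfadjoint and normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B$ be bounded operators on a Hilbert space and let $E$ be a complete $\kappa$-spectral set for $A$, for instance its closed numerical range or, if $A$ is normal, its spectrum. We prove that
$$\sum_{\lambda\in\sigma_d(B)} d_p(\lambda,E)^p\le C_p\kappa^p\|B-A\|_{\Sch_p}^p,\qquad p\ge1,$$
where $d_p(\cdot,E)^p$ is the largest subharmonic minorant of $\dist(\cdot,E)^p$. For every compact set $E$ this weight is optimal up to the factor $C_p$, and $C_2=1$. This extends Hansmann's numerical range estimate to non-convex sets. As applications we answer his question on trace class perturbations of selfadjoint operators and prove his conjecture on the zeros of Cauchy transforms.
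\end{abstract}

\maketitle

\section{Introduction}

Let $\bdd$ be the algebra of bounded operators on a complex separable Hilbert space $\hil$. A theorem of Kato \cite{Kato87} implies that selfadjoint $A,B\in\bdd$ satisfy
\begin{equation}\label{eq:kato}
\sum_{\lambda\in\sigma_d(B)}\dist(\lambda,\sigma(A))^p\le C\|B-A\|_p^p
\end{equation}
with $C=1$ for all $p\ge1$. Bouldin \cite{Bou} obtained the same bound for normal $A,B$ and $p\ge 2$. Here $\|K\|_p=(\sum_j s_j(K)^p)^{1/p}$ is the norm of the Schatten class $\Sch_p$, where $s_1(K)\ge s_2(K)\ge\dots$ are the singular values, and $\sigma_d(B)$ is the set of isolated eigenvalues of finite algebraic multiplicity. Eigenvalues are always repeated according to this multiplicity.

For arbitrary operators, Hansmann found a substitute for \eqref{eq:kato} in terms of the numerical range $\num(A)=\{\langle Af,f\rangle:\|f\|=1\}$.

\begin{thm}[Hansmann, \cite{H11}]\label{thm:H}
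If $A,B\in\bdd$ and $B-A\in\Sch_p$ with $p\ge1$, then
\begin{equation}\label{eq:H}
\sum_{\lambda\in\sigma_d(B)}\dist(\lambda,\overline{\num}(A))^p\le\|B-A\|_p^p.
\end{equation}
\end{thm}

The numerical range is convex, so \eqref{eq:H} ignores all eigenvalues inside the convex hull of $\sigma(A)$. Our purpose is to determine how much can be said about them. Without information on $A$, the sum in \eqref{eq:kato} may diverge for every $p$ although $B-A$ has rank one \cite{H26}. Normality of $A$ does not suffice for \eqref{eq:kato} either.

\begin{ex}[\cite{H11}]\label{ex:shift}
Let $A$ be the cyclic shift on $\mc^n$, and obtain $B$ by deleting one of its non-zero entries. Then $A$ is unitary, $B$ is nilpotent and $\|B-A\|_p=1$. The sum in \eqref{eq:kato} equals $n$.
\end{ex}

We know of two kinds of results for non-convex spectra and arbitrary $B$. First, building on work of Kahan \cite{Kah} and Gil', Hansmann \cite{H13} proved \eqref{eq:kato} for selfadjoint $A$ and $p>1$, together with a variant for unitary operators with a spectral gap. His constant blows up as $p\to1$, and he asked whether the case $p=1$ is true. Second, the function theoretic method of Borichev, Golinskii and Kupin \cite{BGK} has been extended to finite unions of intervals by Golinskii and Kupin \cite{GK}, and to so-called $r$-convex spectra by Favorov and Golinskii \cite{FG}. This method needs only a resolvent bound. However, even for normal $A$ it produces the exponent $p+1+\eps$ instead of $p$ on the left-hand side.

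We will show that the relevant property of $\dist(\cdot,\overline{\num}(A))^p$ is its subharmonicity. For a general compact set, the correct weight is the largest subharmonic function below the $p$th power of the distance.

\section{An eigenvalue estimate for non-convex sets}\label{sec:main}

Let $E\subset\mc$ be compact and non-empty, and let $p>0$. We call a continuous subharmonic function $u$ on $\mc$ \emph{admissible} if $u\le\dist(\cdot,E)^p$, and we put
$$\varphi_p(z)=\sup\{u(z):u\text{ admissible}\},\qquad d_p(z,E)=\varphi_p(z)^{1/p}.$$
By Lemma \ref{lem:basic} below, $\varphi_p$ is itself admissible, and
\begin{equation}\label{eq:chain}
\dist(z,\conv E)\le d_p(z,E)\le d_q(z,E)\le\dist(z,E),\qquad 1\le p\le q.
\end{equation}
Moreover, $d_p(\cdot,E)$ is positive on the whole unbounded component of $\mc\setminus E$.

Recall that $E$ is a \emph{complete $\kappa$-spectral set} for $A\in\bdd$ if $\sigma(A)\subset E$ and $\|f(A)\|\le\kappa\max_E\|f\|$ for all matrix-valued rational functions $f$ without poles in $E$. The standard examples are:
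\begin{itemize}
\item $E=\overline{\num}(A)$, for every $A$, with $\kappa=1+\sqrt2$ \cite{CP};
\item any compact neighbourhood of $\sigma(A)$, for every $A$, with $\kappa$ given by Cauchy's formula;
\item $E=\sigma(A)$, with $\kappa=1$ if $A$ is normal or subnormal, and with $\kappa=\|S\|\|S^{-1}\|$ if $S^{-1}AS$ is normal.
\end{itemize}

Our main result is the following. All proofs are given in Section \ref{sec:proofs}.

\begin{thm}\label{thm:main}
For every $p\ge1$ there is a constant $C_p$ such that, whenever $E$ is a complete $\kappa$-spectral set for $A\in\bdd$ and $B-A\in\Sch_p$,
\begin{equation}\label{eq:main}
\sum_{\lambda\in\sigma_d(B)}d_p(\lambda,E)^p\le C_p\kappa^p\|B-A\|_p^p.
\end{equation}
More generally, if $B-A$ is compact, then any $m$ discrete eigenvalues of $B$ satisfy
\begin{equation}\label{eq:kyfan}
\sum_{j=1}^m d_p(\lambda_j,E)^p\le C_p\kappa^p\sum_{j=1}^m s_j(B-A)^p.
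\end{equation}
One can take $C_2=1$, and $C_p\le45p^2/(p-1)$ for $p>1$.
\end{thm}

For $E=\overline{\num}(A)$ this gives \eqref{eq:H} up to the constant. For $p<1$ the theorem is false, see the Appendix. The weight cannot be improved for any set $E$:

\begin{thm}\label{thm:opt}
Let $p\ge1$ and let $A\in\bdd$ be normal with $\sigma(A)=\sigma_{ess}(A)=E$. Suppose that a function $f:\mc\setminus E\to[0,\infty)$ satisfies
$$\sum_{\lambda\in\sigma_d(B)\setminus E}f(\lambda)\le\|B-A\|_p^p$$
whenever $B-A$ has finite rank. Then $f\le d_p(\cdot,E)^p$.
\end{thm}

In particular, for $p=2$ the inequality in Theorem \ref{thm:opt} holds \emph{if and only if} $f\le d_2(\cdot,E)^2$. The two theorems also characterize the spectra for which \eqref{eq:kato} is true.

\begin{cor}\label{cor:char}
Let $p\geq 1$ and let $A\in\bdd$ be normal with $\sigma(A)=\sigma_{ess}(A)$. Then \eqref{eq:kato} holds for all $B\in A+\Sch_p$, with a constant independent of $B$, if and only if there are $c>0$ and a continuous subharmonic function $u$ on $\mc$ with
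$$c\dist(\cdot,\sigma(A))^p\le u\le\dist(\cdot,\sigma(A))^p.$$
\end{cor}

For $p\ge2$ the new information can be added to \eqref{eq:H} without changing its constant.

\begin{thm}\label{thm:hybrid}
Let $p\ge2$, let $E$ be a complete $\kappa$-spectral set for $A\in\bdd$, and let $B-A\in\Sch_p$. Then
$$\sum_{\lambda\in\sigma_d(B)}\max\big\{\dist(\lambda,\overline{\num}(A)),\ \kappa^{-1}d_2(\lambda,E)\big\}^p\le\|B-A\|_p^p.$$
\end{thm}

The restriction on $p$ is necessary.

\begin{ex}\label{ex:two}
For $L>0$ let
$$A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}iL&1\\0&0\end{pmatrix}.$$
Then $\|B-A\|_p^p=(L^2+1)^{p/2}$, and the eigenvalue $iL$ contributes $L^p$ to \eqref{eq:H}. If $1\le p<2$, the difference tends to $0$ as $L\to\infty$. So with constant $1$, no positive weight can be given to the eigenvalue $0$. Since $d_p(0,\sigma(A))>0$, this also shows that $C_p>1$ for $1\le p<2$.
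\end{ex}

\begin{rem}
We have not found the best constant $C_p$ for $p\ne2$. In particular, we do not know whether $C_p=1$ is possible for $p>2$.
\end{rem}

The proof of Theorem \ref{thm:main} also shows that Example \ref{ex:shift} depends on the phase of the perturbation. On average, \eqref{eq:kato} holds for every normal operator when $p\ge2$.

\begin{thm}\label{thm:av}
Let $p\ge2$, let $E$ be a complete $\kappa$-spectral set for $A\in\bdd$, and let $K\in\Sch_p$. Then
$$\int_0^{2\pi}\sum_{\lambda\in\sigma_d(A+e^{i\theta}K)}\dist(\lambda,E)^p\,\frac{d\theta}{2\pi}\le\frac{2ep}{p-1}\,\kappa^p\|K\|_p^p.$$
\end{thm}

\begin{rem}
Subharmonic minorants are a classical tool for sharp inequalities between conjugate functions \cite{Pic}. The closest matrix result known to us is due to Long \cite{Long}. For homogeneous inequalities between the quantities $\tr|a\Re T+b\Im T|^p$, $p>1$, that paper identifies the optimal eigenvalue term as a least superharmonic majorant. It also uses a phase-averaged determinant similar to \eqref{eq:v} below.
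\end{rem}

\section{Application to selfadjoint operators}\label{sec:sa}

For subsets of a line, all the functions in \eqref{eq:chain} except the first turn out to be comparable. This answers the question from \cite{H13}.

\begin{thm}\label{thm:sa}
Let $A\in\bdd$ be selfadjoint and let $B-A\in\Sch_p$, $p\ge1$. Then
\begin{equation}\label{eq:sa}
\Big(\sum_{\lambda\in\sigma_d(B)}\dist(\lambda,\sigma(A))^p\Big)^{1/p}\le24\,C_1\|B-A\|_p.
\end{equation}
If $p\ge2$, then also
\begin{equation}\label{eq:sa2}
\sum_{\lambda\in\sigma_d(B)}\Big(|\Im\lambda|^2+\tfrac12\dist(\Re\lambda,\sigma(A))^2\Big)^{p/2}\le\|B-A\|_p^p.
\end{equation}
\end{thm}

The constant in \eqref{eq:sa} is absolute. For $p=2$, \eqref{eq:sa2} is the sharp inequality of Kahan \cite{Kah} and Hansmann \cite{H13}. For $p>2$ it yields \eqref{eq:kato} with $C=2^{p/2}$, which is smaller than the constant in \cite{H13}.

\begin{rem}
Let $J_0$ be any bounded selfadjoint Jacobi operator, and let $J$ be obtained by adding complex $l^1$-sequences $a,b,c$ to its three diagonals. Then \eqref{eq:sa} gives
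$$\sum_{\lambda\in\sigma_d(J)}\dist(\lambda,\sigma(J_0))\le24\,C_1\big(\|a\|_{l^1}+\|b\|_{l^1}+\|c\|_{l^1}\big).$$
Such a bound follows from \cite{H11} when $\sigma(J_0)$ is an interval. For finitely many gaps, the estimate of \cite{GK} has the exponent $2+\eps$ away from the band edges.
\end{rem}

\section{Application to normal operators and Cauchy transforms}\label{sec:normal}

Following \cite{FG}, we call $E$ \emph{$r$-convex} if $\mc\setminus E$ is a union of open discs of radius $r$. Examples are $C^2$-smooth arcs and closed subsets of a circle.

\begin{thm}\label{thm:geo}
Let $E$ be compact with connected complement, and let $p\ge1$. Assume one of the following.
\begin{enumerate}
\item[(i)] $E$ is $r$-convex for some $r>0$.
\item[(ii)] There are $\theta\in(0,\pi)$ and $h>0$ such that $p>\pi/\theta$ and every $\lambda\notin E$ is the vertex of an open circular sector in $\mc\setminus E$ of opening $\theta$ and radius $h$.
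\end{enumerate}
If $E$ is a complete $\kappa$-spectral set for $A\in\bdd$ and $B-A\in\Sch_p$, then
\begin{equation}\label{eq:geo}
\sum_{\lambda\in\sigma_d(B)}\dist(\lambda,E)^p\le C(E,p)\,\kappa^p\|B-A\|_p^p.
\end{equation}
Conversely, suppose that near some point $\mc\setminus E$ coincides with a sector of opening $\theta<\pi$ with vertex at that point. Then \eqref{eq:geo} fails for $1\le p\le\pi/\theta$, even for normal $A$.
\end{thm}

For normal $A$, part (i) lowers the exponent $p+1+\eps$ of \cite{FG} to $p$. If $E$ is a filled non-convex polygon and $\theta$ is the smallest angle of its complement, then \eqref{eq:geo} holds exactly for $p>\pi/\theta$.

The next statement was conjectured in \cite{H13}, where it was proved with any exponent larger than $1$.

\begin{cor}\label{cor:cauchy}
Let $\nu$ be a finite complex Borel measure on the unit circle, and suppose that $h(w)=\int(1-\bar\zeta w)^{-1}d\nu(\zeta)$ does not vanish identically in the unit disc. Then, counting zeros with their order,
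$$\sum_{|w|<1,\ h(w)=0}\dist(w,\supp\nu)<\infty.$$
\end{cor}

\section{Proofs}\label{sec:proofs}

We use the inequalities of Weyl, Horn and Ky Fan for singular values \cite{Sim} and basic potential theory \cite{Ran} freely. The symbol $\av_r$ denotes the mean value over the circle $|\zeta|=r$, and $d^2z$ denotes area measure.

\begin{lemma}\label{lem:basic}
For $p>0$ the function $\varphi_p$ is admissible, and it is positive on the unbounded component of $\mc\setminus E$. For $p\ge1$ the function $d_p(\cdot,E)$ is $1$-Lipschitz, and \eqref{eq:chain} holds.
\end{lemma}

\begin{proof}
Let $p\ge1$, $a\in\mc$ and $0<t<1$. We have $(x+y)^p\le(1-t)^{1-p}x^p+t^{1-p}y^p$ for $x,y\ge0$. So if $u$ is admissible, then so is $(1-t)^{p-1}(u(\cdot+a)-t^{1-p}|a|^p)$. Hence
$$\varphi_p(z+a)\le(1-t)^{1-p}\varphi_p(z)+t^{1-p}|a|^p,$$
and the infimum over $t$ gives $d_p(z+a,E)\le d_p(z,E)+|a|$. For $p<1$ we use $u(\cdot+a)-|a|^p$ instead. In both cases $\varphi_p$ is continuous. As a supremum, it inherits the sub-mean value property.

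The function $\dist(\cdot,\conv E)^p$ is convex for $p\ge1$, and $\varphi_p^{q/p}$ is subharmonic for $q\ge p$. This gives \eqref{eq:chain}. Finally, if $\lambda$ lies in the unbounded component, Runge's theorem provides a polynomial $Q$ with $\max_E|Q|<1<|Q(\lambda)|$. A small multiple of $\log^+|Q|$ is then admissible.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}

It suffices to prove \eqref{eq:kyfan}. Put $K=B-A$.

\medskip\noindent\emph{Step 1: Reduction to normal matrices.}
Let $g\ge0$ be continuous and zero on $E$, and let $m\le\infty$. Consider the supremum of $\sum_jg(\lambda_j)$ over all finite lists of at most $m$ discrete eigenvalues of an operator. It is lower semicontinuous in the operator norm, because finite systems of eigenvalues are stable \cite[IV.3.5]{KatoBook}. Truncating the singular value expansion, we may therefore assume that $K$ has finite rank.

We apply the extension and factorization theorems for completely bounded maps \cite[Theorems 8.2 and 8.4]{Pau} to $f\mapsto f(A)$. They give a normal operator $N$ on some Hilbert space, with $\sigma(N)\subset E$, and operators $V_1,V_2$ with $\|V_1\|\|V_2\|\le\kappa$, such that
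$$(A-z)^{-1}=V_1^*(N-z)^{-1}V_2,\qquad z\notin E.$$
With $K'=V_2KV_1^*$ we have $s_j(K')\le\kappa s_j(K)$ and
$$\det\big(I+K(A-z)^{-1}\big)=\det\big(I+K'(N-z)^{-1}\big).$$
The discrete eigenvalues outside $E$, with their multiplicities, are the isolated zeros of this determinant \cite[IV.6]{KatoBook}. So we may assume that $A$ is normal and $\kappa=1$.

By semicontinuity again, we may assume that $\sigma(A)$ is a finite subset of $E$. The images of the ranges of $K$ and $K^*$ under the spectral projections of $A$ then span a finite-dimensional space. This space reduces $A$ and $K$, and $K$ vanishes on its orthogonal complement. Thus we may take $\hil=\mc^n$.

Finally, let $P$ be the orthogonal projection onto an $m$-dimensional invariant subspace of $B$ on which $B$ has the eigenvalues $\lambda_1,\dots,\lambda_m$. These are also eigenvalues of $A+KP$, and $\|KP\|_p^p\le\sum_{j\le m}s_j(K)^p$. For a matrix $X$ write $\Sigma_g(X)=\sum_{\lambda\in\sigma(X)}g(\lambda)$, and let $\Phi=\Sigma_{\varphi_p}$. It remains to show that
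\begin{equation}\label{eq:matrix}
\Phi(A+K)\le C_p\|K\|_p^p
\end{equation}
for all matrices $K$, where $Ae_i=w_ie_i$ for an orthonormal basis $e_1,\dots,e_n$ and points $w_i\in E$.

We note that $\zeta\mapsto\Phi(X+\zeta Y)$ is continuous and subharmonic for all matrices $X,Y$. Indeed, on a large disc we can write $\varphi_p=\int\log|\cdot-z|\,d\mu(z)+\Re h$ with $\mu\ge0$ and $h$ holomorphic. Locally in $\zeta$, therefore,
$$\Phi(X+\zeta Y)=\int\log|\det(X+\zeta Y-z)|\,d\mu(z)+\Re\tr h(X+\zeta Y).$$

\medskip\noindent\emph{Step 2: The case $p=2$.}
Fix $0<\eps<1$ and consider the function
$$J(X)=(1-\eps)\Phi(X)-\|X-A\|_2^2+\eps e^{-\|X\|_2^2}$$
on the $n\times n$ matrices. Since $\Phi(X)\le\sum_{\lambda\in\sigma(X)}|\lambda-w_1|^2\le\|X-w_1\|_2^2$, it tends to $-\infty$ at infinity. So it attains its maximum at some matrix $T$. We claim that $T$ is normal.

Take any invariant subspace of $T$, and write accordingly
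$$T=\begin{pmatrix}T_{11}&\beta\\0&T_{22}\end{pmatrix},\qquad A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}.$$
Put $\eta=\eps e^{-\|T\|_2^2}$. The value $\Phi(T)$ does not depend on $\beta$, so differentiating $J$ with respect to $\beta$ gives $A_{12}=(1+\eta)\beta$. Normality of $A$ implies $\|A_{21}\|_2=\|A_{12}\|_2$. Hence $\gamma=A_{21}/(1+\eta)$ satisfies $\|\gamma\|_2=\|\beta\|_2=:b$. The matrix
$$T_\zeta=\begin{pmatrix}T_{11}&e^{-\bar\zeta}\beta\\\zeta e^{\bar\zeta}\gamma&T_{22}\end{pmatrix}
\quad\text{is similar to}\quad
\begin{pmatrix}T_{11}&\beta\\\zeta\gamma&T_{22}\end{pmatrix},$$
and so $\av_r\Phi(T_\zeta)\ge\Phi(T)$. Next,
$$q(\zeta):=\|T_\zeta\|_2^2-\|T\|_2^2=b^2\big(e^{-2\Re\zeta}-1+|\zeta|^2e^{2\Re\zeta}\big)$$
satisfies $\av_rq=2b^2r^2+O(r^3)$ and $\av_rq^2=2b^4r^2+O(r^3)$ as $r\to0$. Moreover,
$$\|T_\zeta-A\|_2^2-\|T-A\|_2^2=q(\zeta)-2(1+\eta)b^2\Re\big(e^{-\bar\zeta}-1+\zeta e^{\bar\zeta}\big),$$
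and this has mean value $-2\eta b^2r^2+O(r^3)$. The last term of $J$ changes by $\eta(e^{-q}-1)$, which has mean value $\eta(b^4-2b^2)r^2+O(r^3)$. Altogether,
$$0\ge\av_rJ(T_\zeta)-J(T)\ge\eta b^4r^2+O(r^3).$$
Hence $b=0$. So every invariant subspace reduces $T$, and its Schur form is diagonal.

Let $Tf_j=\lambda_jf_j$ with an orthonormal basis $f_j$. Then
$$\|T-A\|_2^2=\sum_j\|(\lambda_j-A)f_j\|^2\ge\sum_j\dist(\lambda_j,E)^2\ge\Phi(T)\ge0.$$
Thus $J(X)\le J(T)\le\eps$ for all $X$. Letting $\eps\to0$ proves \eqref{eq:matrix} with $C_2=1$.

\medskip\noindent\emph{Step 3: Averaging the phase.}
Since $\zeta\mapsto\Phi(A+\zeta K)$ is non-negative and subharmonic, the Poisson formula gives
\begin{equation}\label{eq:poisson}
\Phi(A+K)\le\frac{r+1}{r-1}\av_1\Phi(A+\zeta rK),\qquad r>1.
\end{equation}
It is therefore enough to bound $\av_1\Phi(A+\zeta K)$. For $z\notin\sigma(A)$ put
\begin{equation}\label{eq:v}
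v(z)=\av_1\log\Big|\frac{\det(A+\zeta K-z)}{\det(A-z)}\Big|=\sum_{\xi\in\sigma(K(A-z)^{-1})}\log^+|\xi|.
\end{equation}
This function is continuous off $\sigma(A)$, and by Weyl's inequality
\begin{equation}\label{eq:vbound}
0\le v(z)\le\sum_i\log^+\big(\|K\|/|z-w_i|\big).
\end{equation}
In particular $v$ has compact support. Taking the Laplacian in \eqref{eq:v}, we obtain for every smooth $g$
\begin{equation}\label{eq:green}
\av_1\Sigma_g(A+\zeta K)-\Sigma_g(A)=\frac1{2\pi}\int v\,\Delta g\,d^2z.
\end{equation}

\medskip\noindent\emph{Step 4: The case $p>1$.}
The splitting in the next proof is a version of Cwikel's argument, in the form given by Hundertmark, Kunstmann, Ried and Vugalter \cite{HKRV}.

\begin{lemma}\label{lem:cwikel}
Let $p>1$, and let $g$ be continuous, real-valued and zero on $\sigma(A)$. Suppose that $\Delta g\le2\pi\mu$ as distributions, where $\mu$ is a positive measure with
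\begin{equation}\label{eq:jensen}
\int\log^+\frac r{|z-w_i|}\,d\mu(z)\le r^p,\qquad r>0,\quad 1\le i\le n.
\end{equation}
Then $\av_1\Sigma_g(A+\zeta K)\le\frac{2ep}{p-1}\|K\|_p^p$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:green} to $g*\eta_\eps$, where $\eta_\eps$ is a radial mollifier. The right-hand side is at most $\int v*\eta_\eps\,d\mu$. By \eqref{eq:vbound} and the superharmonicity of $-\log|z|$, the functions $v*\eta_\eps$ are dominated by $\sum_i\log^+(R/|z-w_i|)$ for some large $R$. Hence dominated convergence gives
$$\av_1\Sigma_g(A+\zeta K)\le\int v\,d\mu.$$

Write $K=\sum_js_j\langle\cdot,y_j\rangle x_j$ with $s_j>0$ and orthonormal systems $(x_j)$ and $(y_j)$. For fixed $z$ let $\tau_{ij}=(s_j/|z-w_i|)^{1/2}$ and
$$X=\big(\tau_{ij}\langle x_j,e_i\rangle\big)_{i,j},\qquad Y=\big(\tau_{ij}\langle y_j,e_i\rangle\big)_{i,j}.$$
Then $K(A-z)^{-1}$ has the same non-zero eigenvalues as $Y^*UX$, with $U$ diagonal and unitary. The inequalities of Weyl and Horn give
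$$v(z)\le\sum_k\log^+s_k(X)+\sum_k\log^+s_k(Y).$$
Fix $0<t<1$ and split $\tau=\min(\tau,t^2/\tau)+(\tau-t^2/\tau)_+$. Let $X=X'+X''$ be the corresponding splitting of $X$. We have
$$\min(\tau,t^2/\tau)=t\int_\mr(\tau/t)^{iu}\frac{du}{\pi(1+u^2)},$$
and each $\tau_{ij}$ is a product of a row factor and a column factor. So $X'/t$ is an average of isometries, and $\|X'\|\le t$. Since $\log^+(t+s)\le(s-(1-t))_+\le s^2/(4(1-t))$, it follows that
$$\sum_k\log^+s_k(X)\le\frac{\|X''\|_2^2}{4(1-t)}=\frac1{4(1-t)}\sum_{i,j}|\langle x_j,e_i\rangle|^2\big(\tau_{ij}-t^2/\tau_{ij}\big)_+^2.$$
With $\rho=|z-w_i|$ and $b=s_j/t^2$ we have
$$\big(\tau_{ij}-t^2/\tau_{ij}\big)_+^2=t^2\Big(\frac b\rho+\frac\rho b-2\Big)\mathbf 1_{\rho<b}=t^2\int_0^b\Big(\frac br+\frac rb\Big)\log^+\!\Big(\frac r\rho\Big)\frac{dr}r.$$
By \eqref{eq:jensen}, the $\mu$-integral of this expression is at most $\frac{2p}{p^2-1}t^{2-2p}s_j^p$. The same estimates apply to $Y$, and so
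$$\int v\,d\mu\le\frac{p\,t^{2-2p}}{(1-t)(p^2-1)}\|K\|_p^p.$$
Choose $t=(2p-2)/(2p-1)$. Then $t^{2-2p}\le e$ and $(1-t)^{-1}\le2(p+1)$, which proves the lemma.
\end{proof}

For $g=\varphi_p$ and $\mu=\Delta\varphi_p/2\pi$, Jensen's formula identifies the integral in \eqref{eq:jensen} with $\av_r\varphi_p(w_i+\zeta)$, which is at most $r^p$. The lemma and \eqref{eq:poisson} with $r=1+1/p$ give \eqref{eq:matrix} with the constant
$$\frac{2e^2p(2p+1)}{p-1}\le\frac{45p^2}{p-1}.$$

\medskip\noindent\emph{Step 5: The case $p=1$.}
By Lemma \ref{lem:basic}, $\varphi_1$ is a uniform limit of smooth subharmonic functions $g$ with $|\nabla g|\le1$. In view of \eqref{eq:poisson} and \eqref{eq:green}, it suffices to prove for such $g$ that
\begin{equation}\label{eq:goal}
\frac1{2\pi}\int v\,\Delta g\,d^2z\le C\|K\|_1
\end{equation}
with an absolute constant $C$.

Let $\supp v\subset\{|z|\le R_0\}$. Choose a smooth function $0\le\chi\le1$ which equals $1$ on this disc, vanishes for $|z|\ge2R_0$, and satisfies $|\nabla\chi|\le2/R_0$. Put $\varrho=\chi\Delta g/2\pi$ and $d\mu=\varrho\,d^2z$. For a bounded, compactly supported, scalar or matrix function $f$ let
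$$\Cau f(z)=\int\frac{f(w)}{w-z}\,d^2w.$$
By the divergence theorem, every disc of radius $r$ has $\mu$-measure at most $r$. The Cauchy--Pompeiu formula gives
$$\Cau\varrho=-2\chi\,\partial g-\tfrac2\pi\Cau(\partial g\,\bar\partial\chi),$$
so $|\Cau\varrho|\le5$. The mean of $(w-\cdot)^{-1}$ over the disc of radius $\eps$ about $z$ equals $(w-z)^{-1}$ if $|w-z|>\eps$, and has modulus at most $1/\eps$ otherwise. Therefore
\begin{equation}\label{eq:T1}
\Big|\int_{|w-z|>\eps}\frac{d\mu(w)}{w-z}\Big|\le6,\qquad z\in\mc,\quad\eps>0.
\end{equation}

We now need the following special case of the $T(1)$ theorem for non-doubling measures, see \cite{NTV} and \cite[Theorem 1.3]{Tol}. Weak boundedness and the condition on the adjoint follow here from the antisymmetry of the kernel.

\begin{prop}\label{prop:T1}
Let $\mu$ be a finite positive measure on $\mc$ which satisfies \eqref{eq:T1} and gives mass at most $r$ to every disc of radius $r$. Then the operators
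$$f\mapsto\int_{|w-z|>\eps}\frac{f(w)}{w-z}\,d\mu(w),\qquad\eps>0,$$
are bounded on $L^2(\mu)$ by an absolute constant $c_0$.
\end{prop}

Applying this to each entry of a bounded matrix function $f$, and letting $\eps\to0$, we get
\begin{equation}\label{eq:L2}
\int\|\Cau(f\varrho)\|_2^2\,d\mu\le c_0^2\int\|f\|_2^2\,d\mu.
\end{equation}

Let $\mathcal N(t,X)$ be the number of singular values of $X$ larger than $t$, so that $\mathcal N(s+t,X+Y)\le\mathcal N(s,X)+\mathcal N(t,Y)$. The next lemma is a matrix-valued weak type estimate of the kind proved in \cite{CCP}. We give a direct proof. The idea of replacing the Calder\'on--Zygmund decomposition by an obstacle problem is taken from Ouyang, Spector and Stockdale \cite{OSS}.

\begin{lemma}\label{lem:weak}
Let $F(z)=\sum_iM_i/(w_i-z)$ with square matrices $M_i$. Then, with an absolute constant $C$,
$$\int\mathcal N(t,F(z))\,d\mu(z)\le\frac Ct\sum_i\|M_i\|_1,\qquad t>0.$$
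\end{lemma}

\begin{proof}
Splitting each $M_i$ into four parts, we may assume that $M_i\ge0$. Spread $M_i$ uniformly over the disc of radius $\delta$ about $w_i$, and call the resulting total density $M(z)$. Then $\Cau M=F$ outside these discs, whose $\mu$-measure tends to $0$ with $\delta$. So it suffices to prove that
\begin{equation}\label{eq:weak}
\int\mathcal N(2t,\Cau M)\,d\mu\le\frac{2+c_0^2}t\,a,\qquad a:=\int\tr M\,d^2z=\sum_i\|M_i\|_1.
\end{equation}

Let $D=\{|z|<R\}$ be a large disc, and let $G$ be the inverse of $-\Delta$ on $D$ with Dirichlet conditions. Among all measurable Hermitian matrix functions $f$ on $D$ with $0\le f\le tI$, choose one that minimizes
$$\int_D\tr\big[(M-f\varrho)\,G(M-f\varrho)\big]\,d^2z.$$
A minimizer exists, since this is a continuous convex functional on a closed, bounded, convex subset of $L^2$. Put $W=G(M-f\varrho)$. As $M-f\varrho$ is bounded, $W\in C^1(\overline D)\cap H^2(D)$. Write $W=W_+-W_-$ for its decomposition into positive and negative parts.

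Varying $f$ in the direction of $t\mathbf 1_{(0,\infty)}(W)$ gives
$$\int\big(\tr[(tI-f)W_+]+\tr[fW_-]\big)\,d\mu\le0.$$
Both terms are non-negative. Therefore
\begin{equation}\label{eq:compl}
fW_+=tW_+\quad\text{and}\quad fW_-=0\qquad\mu\text{-almost everywhere}.
\end{equation}

We show next that $W\ge0$. Hermitian matrices satisfy
$$\tr[(X-Y)(X_--Y_-)]\le-\|X_--Y_-\|_2^2.$$
So $W_-$ is Lipschitz, and $\tr(\nabla W\cdot\nabla W_-)\le-\|\nabla W_-\|_2^2$ almost everywhere. Testing the equation $-\Delta W=M-f\varrho$ with $W_-$ and using \eqref{eq:compl}, we find
$$-\int_D\|\nabla W_-\|_2^2\,d^2z\ge\int_D\tr(MW_-)\,d^2z\ge0.$$
Since $W_-$ vanishes on $\partial D$, it vanishes identically.

It follows that the outer normal derivative of $\tr W$ on $\partial D$ is non-positive. The divergence theorem then gives $\int\tr f\,d\mu\le a$. By \eqref{eq:compl} we have $t\rank W\le\tr f$ for $\mu$-almost every $z$, and clearly $\|f\|_2^2\le t\tr f$. Thus
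\begin{equation}\label{eq:mass}
\int\rank W\,d\mu\le a/t,\qquad\int\|f\|_2^2\,d\mu\le ta.
\end{equation}

If $x\in\ker W(z)$, then $\langle W(\cdot)x,x\rangle$ has a minimum at $z$. So the compression of $\partial W(z)$ to $\ker W(z)$ is zero, and $\rank\partial W\le2\rank W$. Differentiating the Green function of $D$ gives
$$\Cau M(z)=4\pi\,\partial W(z)+\Cau(f\varrho)(z)+\int\frac{\bar w\,(M-f\varrho)(w)}{R^2-z\bar w}\,d^2w.$$
The size and the support of $M-f\varrho$ are bounded independently of $R$. So for large $R$ the last term has norm at most $t$ on $\supp\mu$, and there
$$\mathcal N(2t,\Cau M)\le2\rank W+t^{-2}\|\Cau(f\varrho)\|_2^2.$$
Now \eqref{eq:weak} follows from \eqref{eq:L2} and \eqref{eq:mass}.
\end{proof}

To finish, write $K=K_1K_2$ with $\|K_1\|_2^2=\|K_2\|_2^2=\|K\|_1$. The function $F(z)=K_2(A-z)^{-1}K_1$ has the form required in Lemma \ref{lem:weak}, with
$$\sum_i\|M_i\|_1=\sum_i\|K_2e_i\|\,\|K_1^*e_i\|\le\|K\|_1.$$
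It has the same eigenvalues as $K(A-z)^{-1}$. By Weyl's inequality,
$$\int v\,d\mu\le\int\sum_k\log^+s_k(F)\,d\mu=\int_1^\infty\!\!\int\mathcal N(t,F)\,d\mu\,\frac{dt}t\le C\|K\|_1.$$
This is \eqref{eq:goal}, and Theorem \ref{thm:main} is proved. \qed

\medskip

By the majorization inequality of Hardy, Littlewood and P\'olya, \eqref{eq:kyfan} implies
\begin{equation}\label{eq:pq}
\Big(\sum_{\lambda\in\sigma_d(B)}d_p(\lambda,E)^q\Big)^{1/q}\le C_p^{1/p}\kappa\,\|B-A\|_q,\qquad1\le p\le q.
\end{equation}

\subsection*{Proof of Theorem \ref{thm:opt}}

Define
$$\psi(z)=\inf m^{-1}\|z+Q-N\|_p^p,$$
where the infimum runs over all $m\in\mn$, all nilpotent $m\times m$ matrices $Q$, and all normal $m\times m$ matrices $N$ with spectrum in $E$. Then $\psi^{1/p}$ is $1$-Lipschitz, and taking $m=1$ shows that $\psi\le\dist(\cdot,E)^p$.

We first show that $f\le\psi$. Fix $z\notin E$ and matrices $Q,N$ as above. Every point of $E$ has an orthonormal sequence of approximate eigenvectors for $A$, and these are approximate eigenvectors for $A^*$ as well. So after a finite rank perturbation of arbitrarily small $\Sch_p$-norm, $A$ takes the form $N\oplus A'$ with $z\notin\sigma(A')$. The operator $B=(z+Q)\oplus A'$ has the discrete eigenvalue $z$ with multiplicity $m$. Hence $mf(z)\le\|z+Q-N\|_p^p$.

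It remains to prove that $\psi$ is subharmonic, for then it is admissible. Fix $z\in\mc$, $r>0$ and $n\in\mn$, and let $\omega=e^{2\pi i/n}$. For $1\le k\le n$ choose $Q_k,N_k$ which are almost optimal for the point $z+r\omega^k$. After taking direct sums and changing orthonormal bases, we may assume that they all have the same size $m$ and that each $Q_k$ is strictly upper triangular.

Let $P_k$ be the coordinate projections of $\mc^n$. The matrix $U=\sum_k\omega^kP_k$ is unitarily equivalent to the cyclic shift. By Example \ref{ex:shift} there is a nilpotent $S$ with $\|S-U\|_p=1$. On $\mc^m\otimes\mc^n$ put
$$N=\sum_kN_k\otimes P_k,\qquad Q=\sum_kQ_k\otimes P_k+rI\otimes S.$$
Then $N$ is normal with spectrum in $E$. The matrix $Q$ is block upper triangular with diagonal blocks $rS$, so it is nilpotent. Moreover,
$$z+Q-N=\sum_k(z+r\omega^k+Q_k-N_k)\otimes P_k+rI\otimes(S-U).$$
It follows that
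$$\psi(z)^{1/p}\le\Big(\frac1n\sum_{k=1}^n\psi(z+r\omega^k)\Big)^{1/p}+rn^{-1/p}.$$
Letting $n\to\infty$ gives the sub-mean value inequality. \qed

\subsection*{Proof of Theorem \ref{thm:hybrid}}

Let $K=B-A$ and fix a finite subset of $\sigma_d(B)$. Let $\Lambda_2$ consist of those of its points at which the second entry of the maximum is strictly larger than the first, and let $\Lambda_1$ consist of the others. Let $P$ be the orthogonal projection onto the sum of the root spaces of $B$ belonging to $\Lambda_1$.

For $\Lambda_1$ we use the argument of \cite{H11}. A Schur basis $f_j$ of the range of $P$ satisfies $\lambda_j=\langle Bf_j,f_j\rangle$, so
$$\sum_{\lambda\in\Lambda_1}\dist(\lambda,\overline{\num}(A))^p\le\sum_j|\langle PKf_j,f_j\rangle|^p\le\|PK\|_p^p.$$

The operators $B$ and $B'=A+(I-P)K$ both leave the range of $P$ invariant, and they have the same compression to its orthogonal complement. By the maximum principle, $d_2(\cdot,E)$ vanishes on the bounded components of $\mc\setminus E$. So $\Lambda_2$ lies in the unbounded component, where the spectrum of $B'$ is discrete. Hence each $\lambda\in\Lambda_2$ is a discrete eigenvalue of $B'$, with at least the multiplicity it has for $B$. By \eqref{eq:pq} and $C_2=1$,
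$$\sum_{\lambda\in\Lambda_2}\kappa^{-p}d_2(\lambda,E)^p\le\|(I-P)K\|_p^p.$$
Finally, $\|PK\|_p^p+\|(I-P)K\|_p^p\le\|K\|_p^p$, because $X\mapsto\tr X^{p/2}$ is superadditive on positive operators for $p\ge2$. \qed

\subsection*{Proof of Theorem \ref{thm:av}}

The reduction to normal matrices in Step 1 above applies to all the operators $A+e^{i\theta}K$ simultaneously. By Fatou's lemma we may therefore assume that $A$ is a normal matrix with eigenvalues $w_i\in E$, and that $\kappa=1$.

Let $g(z)=\min_i|z-w_i|^p$, so that $g\ge\dist(\cdot,E)^p$. Since $g$ is a minimum, the part of $\Delta g$ carried by the lines $|z-w_i|=|z-w_j|$, $w_i\ne w_j$, is non-positive. So $\Delta g\le2\pi\mu$, where
$$d\mu=\frac{p^2}{2\pi}\dist(z,\sigma(A))^{p-2}\,d^2z.$$
As $p\ge2$, the integral in \eqref{eq:jensen} is at most $p^2\int_0^r\rho^{p-1}\log(r/\rho)\,d\rho=r^p$. Lemma \ref{lem:cwikel} completes the proof. \qed

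\subsection*{Proof of Theorem \ref{thm:sa}}

For $\rho>0$ let $R_\rho=\{x+iy:|x|\le2\rho,\ |y|\le\rho\}$, and define
$$U_\rho(x+iy)=\begin{cases}\max\{6y_+,\ \rho+3y+(y^2-x^2)/\rho\}&\text{on }R_\rho,\\ 6y_+&\text{elsewhere.}\end{cases}$$
The second entry of the maximum is harmonic, and it is smaller than $6y_+$ on $\partial R_\rho$. So $U_\rho$ is continuous and subharmonic. Also $U_\rho(0)=\rho$, and $U_\rho\le6\rho$ on $R_\rho$.

Let $E=\sigma(A)\subset\mr$ and $\lambda\notin E$. By symmetry we may assume that $\Im\lambda\ge0$. Put $\rho=\dist(\lambda,E)/4$. Then $\dist(\cdot,E)\ge\rho$ on $\lambda+R_\rho$, and $\dist(z,E)\ge(\Im(z-\lambda))_+$ everywhere. Hence $U_\rho(\cdot-\lambda)/6$ is admissible for $p=1$, and
$$d_1(\lambda,E)\ge\dist(\lambda,E)/24.$$
Now \eqref{eq:sa} follows from \eqref{eq:pq}.

For \eqref{eq:sa2}, let $\delta=\dist(\Re\lambda,E)$. Put $k(t)=\delta^2/2-t^2$ for $|t|\le\delta/2$, and $k(t)=(\delta-|t|)_+^2$ otherwise. Then $k\in C^1$, $k''\ge-2$, and $k(t)\le(\delta-|t|)_+^2$ for all $t$. So $y^2+k(x-\Re\lambda)$ is admissible for $p=2$, which gives
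$$d_2(\lambda,E)^2\ge|\Im\lambda|^2+\delta^2/2.$$
Again we conclude with \eqref{eq:pq}. \qed

\subsection*{Proof of Theorem \ref{thm:geo}}

For \eqref{eq:geo} we have to bound $\varphi_p$ below by a multiple of $\dist(\cdot,E)^p$. By Lemma \ref{lem:basic}, for every $\eps>0$ there is $c_\eps\in(0,1]$ such that
$$\varphi_p\ge c_\eps\dist(\cdot,E)^p\qquad\text{wherever }\dist(\cdot,E)\ge\eps.$$
So we need only consider points $\lambda\notin E$ for which $\delta=\dist(\lambda,E)$ is small.

We use the following observation. Let $\Omega$ be open, and let $u\le\dist(\cdot,E)^p$ be continuous on $\overline\Omega$ and subharmonic in $\Omega$. Suppose that $\dist(\cdot,E)\ge\eps$ at all points of $\partial\Omega$ where $u>0$. Then
\begin{equation}\label{eq:glue}
\varphi_p\ge c_\eps u\quad\text{in }\Omega,
\end{equation}
because the function equal to $\max(\varphi_p,c_\eps u)$ in $\Omega$ and to $\varphi_p$ elsewhere is admissible.

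(i) By \eqref{eq:chain} we may take $p=1$. Let $\delta<r/2$. After a rigid motion, the disc $|z|<r$ misses $E$ and contains $\lambda=s\ge0$. Here $s\ge r-\delta>r/2$. With $\rho=\delta/10$, define
$$u\big(se^{i\zeta/s}\big)=U_\rho(\zeta)/12,\qquad|\Re\zeta|\le\pi s.$$
This is a subharmonic function on $\mc\setminus\{0\}$, since $U_\rho$ depends only on $\Im\zeta$ outside $R_\rho$. Let $\Omega=\{|z|>s/2\}$. On the image of $R_\rho$ we have $|z-\lambda|\le3\rho$, so $u\le\rho/2\le\dist(z,E)$. At the other points of $\overline\Omega$,
$$u(z)=\tfrac s2\log^+(s/|z|)\le(s-|z|)_+\le\dist(z,E).$$
Since $\dist(\cdot,E)\ge r/2$ on $\partial\Omega$, \eqref{eq:glue} gives $\varphi_1(\lambda)\ge c_{r/2}\,\delta/120$.

(ii) Let $\delta<h$. We may assume that $\lambda=0$ and that the sector is bisected by the positive real axis. Put $S=\{|\arg z|\le\pi/(2p)\}$ and $s=\sin((\theta-\pi/p)/2)$. For $z\in S$ with $|z|\le h/2$,
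$$\dist(z,E)\ge\max(s|z|,\delta-|z|)\ge s(|z|+\delta)/3.$$
With $a=s\delta/3$ this gives $\dist(z-a,E)\ge s|z|/3$. Define $u(z-a)=(s/3)^p\Re z^p$ for $z\in S$, and $u(z-a)=0$ otherwise. Then $u$ is subharmonic, and \eqref{eq:glue} applies with $\Omega=\{|z+a|<h/2\}$ and $\eps=sh/6$. It yields $\varphi_p(0)\ge c_\eps(s^2\delta/9)^p$.

For the converse, let the sector be $0<\arg z<\theta$, and put $q=\pi/\theta>1$. By Theorem \ref{thm:opt} and \eqref{eq:chain}, it suffices to show that $\varphi_q(z)=o(|z|^q)$ as $z\to0$ in the sector. The function $\psi(\zeta)=\varphi_q(\zeta^{1/q})$ is subharmonic in the upper half-plane, and for small $r$ it satisfies
$$0\le\psi(re^{it})\le r\sin^qt.$$
Let $a(r)\le1$ be the supremum of $\psi(\zeta)/\Im\zeta$ over the upper half-disc of radius $r$. This is a non-decreasing function of $r$. Suppose that $\alpha=\lim_{r\to0}a(r)$ is positive.

The function $a(r)\Im\zeta-\psi(\zeta)$ is non-negative and superharmonic in the half-disc. It is at least $\frac\alpha2\Im\zeta$ on the arcs of $|\zeta|=r$ where $\sin^{q-1}t\le\alpha/2$. Comparing with the Poisson integral of these boundary values, we see that it is at least $\eta\Im\zeta$ for $|\zeta|\le r/2$. By scaling, $\eta>0$ does not depend on $r$. Thus $a(r/2)\le a(r)-\eta$ for all small $r$, which is impossible. Hence $\alpha=0$. \qed

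\subsection*{Proof of Corollary \ref{cor:cauchy}}

If $\supp\nu$ is the whole circle, the claim is the Blaschke condition. It holds because $h$ belongs to the Hardy spaces $H^q$ with $q<1$.

Otherwise we use the reduction from \cite{H13}. If $h(0)=0$, then $h(w)/w$ is the Cauchy transform of $\bar\zeta\,d\nu$. So we may assume that $h(0)=1$. Let $A$ be multiplication by $\bar\zeta$ on $L^2(|\nu|)$, and let $Kf=-(\int f\,d\nu)\,\bar\zeta$. Then $K$ has rank one and
$$\det\big(I+K(A-z)^{-1}\big)=h(1/z),\qquad|z|>1.$$
The spectrum of $A$ is a proper closed subset of the unit circle, so it is $\frac12$-convex and has connected complement. Moreover, $\dist(w,\supp\nu)\le\dist(1/w,\sigma(A))$ for $0<|w|<1$. The claim now follows from Theorem \ref{thm:geo}(i) with $p=1$. \qed

\section{Appendix}

We show that the range $p\ge1$ in Theorem \ref{thm:main} cannot be enlarged. The matrices are those used in the Appendix of \cite{H11}.

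\begin{prop}
Let $0<p<1$. There is no constant $C_p$ such that \eqref{eq:main} holds, with $E=\sigma(A)$ and $\kappa=1$, for all Hermitian matrices $A$ and $B$.
\end{prop}

\begin{proof}
Let $E=\{1,\dots,n\}$ and $k\in E$. For $\eps>0$ define
$$u(z)=\begin{cases}|z-k|^p,&|z-k|\le\eps,\\ \eps^p\big(1+p\log(|z-k|/\eps)\big),&|z-k|>\eps.\end{cases}$$
Then $u$ is subharmonic and $u\le|z-k|^p$. By Lemma \ref{lem:basic}, we have $u<\varphi_p$ on the circle $|z-k|=1/2$ if $\eps$ is small. Replacing $\varphi_p$ by $\max(\varphi_p,u)$ inside this circle therefore gives an admissible function. Hence $d_p(\cdot,E)=\dist(\cdot,E)$ near $E$.

Now let $A=\operatorname{diag}(1,\dots,n)$ and $B=A+xP$, where $x>0$ and $P$ is the orthogonal projection onto the span of $(1,\dots,1)$. Then $\|B-A\|_p^p=x^p$, and the eigenvalues of $B$ are $k+x/n+O(x^2)$. Letting $x\to0$ in \eqref{eq:main} gives $C_p\ge n^{1-p}$ for every $n$.
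\end{proof}

\end{document}
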